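\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\title{Positivity of limits of multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive multidegrees of an irreducible multiprojective variety are indexed by the bases of an algebraic polymatroid. Limits of rescaled multidegrees also define polymatroids, as do numerical dimensions of nef classes, but these come with no function field. We prove that, over $\BC$, they nevertheless satisfy the Dress--Lov\'asz theorem for algebraic matroids. In particular, no complex volume polynomial is supported on the V\'amos matroid, whatever its coefficients. In contrast, we show that Bergman fans are translation-admissible, so that every polymatroid occurs tropically.
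\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\BP^{m_1}\times\cdots\times\BP^{m_k}$ be an irreducible complex variety of dimension $d$, and let $h_1,\dotsc,h_k$ be the hyperplane classes. The \textit{multidegrees} of $X$ are the numbers $\deg^{\mathbf n}(X)=h_1^{n_1}\cdots h_k^{n_k}\cdot X$, where $n_1+\cdots+n_k=d$. By a theorem of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite{CCLMZ}, the types $\mathbf n$ with $\deg^{\mathbf n}(X)>0$ are the bases of a polymatroid, whose rank function records the dimensions of the projections of $X$. The polymatroids that arise are exactly the algebraic ones \cite{GHMSW}. He \cite{He} extended the positivity criterion to translation-admissible tropical varieties, and asked how the resulting polymatroids compare with the algebraic ones.

The classes of irreducible varieties are usually studied up to scaling and limits. A limit of vectors $\lambda_\nu(\deg^{\mathbf n}(X_\nu))_{\mathbf n}$, with $\lambda_\nu>0$ and $X_\nu$ irreducible, is the vector of normalized coefficients of a \textit{volume polynomial} over $\BC$ in the sense of \cite{GHMSW,Huh}. If it is nonzero, its support is again the set of bases of a polymatroid \cite{BH}. We call these \textit{volume polymatroids}. They include the polymatroids given by the numerical dimensions of sums of nef divisor classes on a projective manifold. Hu and Xiao \cite{HX}, who studied the latter in the K\"ahler setting, asked whether they are algebraic. Several inequalities separate volume polynomials from general Lorentzian polynomials \cite{LX2,JL,HMWX}. To our knowledge, however, none of them was known to rule out a support.

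The classical obstruction to algebraicity was found by Ingleton and Main \cite{IM}, and put in its general form by Dress and Lov\'asz. For a rank function $\rho$, write $\rho(J\mid I)=\rho(I\cup J)-\rho(I)$.

\begin{thm}[\cite{DL}]\label{thm:DL}
Let $F$ be an algebraically closed field of finite transcendence degree over a field $K$, and let $\rho$ denote transcendence degree over $K$. For any $U,Z\subset F$ there is $W\subset\overline{K(U)}$ such that, for all $A\subset\overline{K(U)}$, we have $\rho(Z\mid A)=\rho(Z\mid U)$ if and only if $W\subset\overline{K(A)}$.
\end{thm}

Bj\"orner and Lov\'asz \cite{BL} call this property \textit{pseudomodularity}. Our main result is that it survives the passage to the limit.

\begin{thm}\label{thm:intro}
Let $\rho$ be a volume polymatroid on $[k]$, and let $I,J\subset[k]$. Then $\rho$ extends to a volume polymatroid on $[k]\sqcup\{w\}$ such that $\rho(J\mid w)=\rho(J\mid I)$ and, for all $S\subset I$,
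$$\rho(J\mid S)=\rho(J\mid I)\quad\text{if and only if}\quad\rho(w\mid S)=0.$$
\end{thm}

Theorem~\ref{thm:main} performs all these extensions at once, inside a single pseudomodular geometry. Recall that the \textit{V\'amos polymatroid} on $[4]$ has $\rho(i)=2$, has $\rho(\{i,j\})=3$ for all pairs other than $\{3,4\}$, and takes the value $4$ on all remaining nonempty sets. Splitting each element into two free points gives the V\'amos matroid.

\begin{cor}\label{cor:vamos}
Let $\rho$ be a volume polymatroid, and let $I_1,\dotsc,I_4$ be subsets such that $\rho(I_3\mid I_1)=\rho(I_3\mid I_2)=\rho(I_3\mid I_1\cup I_2)$. Then
\begin{equation}\label{eq:ingleton}
\rho(I_3\cup I_4)+\rho(I_1\cup I_2\cup I_4)\le\rho(I_1\cup I_4)+\rho(I_2\cup I_4)+\rho(I_3\mid I_1).
\end{equation}
In particular, no positive multiple of the V\'amos polymatroid, and no matroid with a V\'amos minor, is a volume polymatroid.
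\end{cor}

Under the stated hypothesis, \eqref{eq:ingleton} is Ingleton's inequality. For example, the basis generating polynomial of the V\'amos matroid is real stable \cite{WW}, yet no power of it, and no polynomial with the same support, is a volume polynomial over $\BC$.

The difficulty is that a nef class of numerical dimension $r$ need not come from a map to an $r$-dimensional variety. Already on a simple abelian variety it may define a foliation with dense leaves. So there is no base on which to construct $W$. We produce $W$ by solving a Minkowski problem among the classes that would be pulled back from the base if it existed. The Minkowski problem for curve classes on an actual variety was solved by Lehmann and Xiao \cite{LX1} and by Dang and Favre \cite{DF}. We need two further estimates: a stability theorem for that problem in the dual Hodge norm (Proposition~\ref{prop:minkowski}), and a substitute for the direct image along the missing fibration (Proposition~\ref{prop:image}).

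The tropical side behaves in the opposite way. A tropical variety $\Gamma\subset\BR^m$ is \textit{translation-admissible} if $\Gamma+V$ has pure dimension for every rational linear subspace $V$ \cite{He}. Cid-Ruiz \cite{CR} showed that the multidegrees of the augmented Bergman fan of a polymatroid are supported exactly on its bases, and asked whether this fan is translation-admissible. The next theorem answers that question, and with it the question of He.

\begin{thm}\label{thm:tropical}
Bergman fans of loopless matroids and augmented Bergman fans of polymatroids are translation-admissible. Hence every polymatroid is the support of the multidegrees of a translation-admissible tropical variety.
\end{thm}

Thus there are translation-admissible tropical varieties whose pattern of positive multidegrees does not occur for any limit of irreducible complex varieties.

Two questions are left open. We do not decide whether every volume polymatroid is linear over $\BC$, which would settle the question of Hu and Xiao for divisor classes. We also do not treat positive characteristic, because Proposition~\ref{prop:image} uses the Hodge--Riemann relations in codimension two.

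\subsection*{Roadmap} Section~\ref{sec:prelim} recalls the inequalities we use, sets up the limit geometry, and proves the two estimates. The results stated above are proved in Section~\ref{sec:proof}.

\subsection*{Notation and Conventions}

\begin{conv}
From now on $X$ is a smooth irreducible complex projective variety of dimension $d$, and $N^1(X)$ is its real N\'eron--Severi space. A \textit{model} of $X$ is a smooth projective variety with a birational morphism to $X$. Classes are pulled back to higher models without change of notation. We write $A\le B$ if $B-A$ is pseudoeffective. We say that $\omega$ \textit{dominates} $a$ if both $a$ and $\omega-a$ are nef.
\end{conv}

\begin{nota}
We put $[k]=\{1,\dotsc,k\}$ and $A_I=\sum_{i\in I}A_i$. A \textit{polymatroid} is an increasing submodular function $\rho\colon2^{[k]}\to\BZ_{\ge0}$ with $\rho(\emptyset)=0$. It is determined by its \textit{bases}, the vectors $\mathbf n\in\BZ^k_{\geq 0}$ with $n_I\le\rho(I)$ for all $I$ and $n_{[k]}=\rho([k])$. The letter $c$ denotes a positive constant that may change from line to line.
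\end{nota}

\section{Preliminaries}\label{sec:prelim}

\subsection{Intersection theory of nef classes}
The following results are known. For (1)--(4) see \cite[\S\S1.6, 2.2, 11.4]{Laz} and \cite{DN}. For (5) see \cite{LX2} and \cite[Theorem 3.5]{JL}.

\begin{prop}\label{prop:basic}
Let $A,B,A_1,\dotsc,A_d$ be nef classes on $X$.
\begin{enumerate}
\item The number $A_1\cdots A_d$ is nonnegative, and increasing in each nef argument with respect to $\le$.
\item \textup{(Hodge index)} For $\Theta=A_1\cdots A_{d-2}$, the form $(\xi,\xi')\mapsto\xi\xi'\Theta$ on $N^1(X)$ has at most one positive eigenvalue. It is nondegenerate if the $A_i$ are ample. The sequence $A^iB^{d-i}$ is log-concave.
\item \textup{(Siu)} We have $\vol(A-B)\ge A^d-dA^{d-1}B$. Hence $B\le d\,\frac{A^{d-1}B}{A^d}\,A$ if $A^d>0$.
\item \textup{(Fujita)} If $\alpha$ is big, then $\vol(\alpha)$ is the supremum of $L^d$ over the ample classes $L\le\alpha$ on models of $X$.
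\item \textup{(Reverse Khovanskii--Teissier)} For $Q=A_1\cdots A_j$ and $R=A_{j+1}\cdots A_d$,
$$(QR)(B^d)\le\tbinom dj(QB^{d-j})(RB^j).$$
\end{enumerate}
\end{prop}

Let $\Theta$ be as in (2), and let $L$ be nef with $L^2\Theta>0$. Decomposing along $L$ and its orthogonal complement shows that
$$|\xi|_{\Theta,L}^2=2\,\frac{(\xi L\Theta)^2}{L^2\Theta}-\xi^2\Theta$$
defines a seminorm on $N^1(X)$, and that $|\xi\xi'\Theta|\le|\xi|_{\Theta,L}|\xi'|_{\Theta,L}$. For $\omega$ ample, the \textit{Hodge norm} is $\|\xi\|_\omega=|\xi|_{\omega^{d-2},\omega}$. If $\omega$ dominates $a$, then $\|a\|_\omega^2\le2\omega^d$.

\begin{lem}\label{lem:harmonic}
Let $d\ge3$, let $\omega$ be ample, and let $P=a_1\cdots a_{d-2}$ be a product of classes dominated by $\omega$. There is a constant $c$, depending only on $d$, with the following properties.
\begin{enumerate}
\item $|\xi\xi'P|\le c\|\xi\|_\omega\|\xi'\|_\omega$ for all $\xi,\xi'\in N^1(X)$.
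\item If $d\ge4$ and $\gamma\in H^{2,2}(X,\BR)$ satisfies $\gamma\omega^{d-3}=0$, then $(\gamma P)^2\le c\,(\gamma^2\omega^{d-4})(\omega^d)$.
\end{enumerate}
\end{lem}
\begin{proof}
By continuity we may assume that $a_i$ and $\omega-a_i$ are ample. Represent them by K\"ahler forms $\alpha_i$ and $\beta_i$, and give $X$ the K\"ahler form $\Omega=\frac1{d-2}\sum_i(\alpha_i+\beta_i)$, whose class is $\omega$. Since $0\le\alpha_i\le(d-2)\Omega$, the class $P$ is represented by a form whose pointwise norm is bounded in terms of $d$. By the Hodge--Riemann relations, the squared $L^2$-norms of the harmonic representatives of $\xi$ and $\gamma$ are comparable to $\|\xi\|^2_\omega$ and $\gamma^2\omega^{d-4}$, with constants depending only on $d$. Both statements now follow from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Bounded sequences of nef classes}
Fix smooth projective varieties $X_\nu$, $\nu\geq1$, of dimension $d\geq 1$, with ample classes $H_\nu$ such that $H_\nu^d=1$. Fix also a nonprincipal ultrafilter on the positive integers. Limits in $\nu$ are taken along it, and ``for most $\nu$'' means for all $\nu$ in one of its members. The symbols $O$ and $o$ are understood accordingly.

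\begin{defn}
Let $\CN$ be the set of sequences $A=(A_\nu)$, where $A_\nu$ is a nef class on a model of $X_\nu$ and $A_\nu H_\nu^{d-1}$ is bounded. For $A_1,\dotsc,A_d\in\CN$ put $A_1\cdots A_d=\lim_\nu A_{1,\nu}\cdots A_{d,\nu}$. The \textit{rank} of $A\in\CN$ is
$$\rho(A)=\max\{j: A^jH^{d-j}>0\}.$$
We put $\rho(Z\mid U)=\rho(Z+U)-\rho(U)$, and write $Z\preceq U$ if this number is zero.
\end{defn}

By Siu's inequality $A_\nu\le d(A_\nu H_\nu^{d-1})H_\nu$, so the limits are finite. For the same reason, adding to $A_\nu$ a nef class whose degree tends to zero changes no intersection number. Hence finitely many elements of $\CN$ may always be assumed ample and rational on a common model.

\begin{lem}\label{lem:criterion}
For $A_1,\dotsc,A_k\in\CN$, the function $I\mapsto\rho(A_I)$ is a volume polymatroid. Every volume polymatroid arises in this way from some sequence $(X_\nu,H_\nu)$. Moreover,
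\begin{equation}\label{eq:criterion}
A_1\cdots A_d>0\quad\text{if and only if}\quad\rho(A_I)\ge|I|\text{ for all }I\subset[d].
\end{equation}
\end{lem}
\begin{proof}
Put $A_0=H$. The polynomial $(\sum_{i=0}^kx_iA_i)^d$ is a nonzero limit of Lorentzian polynomials, so its support is the set of bases of a polymatroid \cite[Theorems 2.25 and 4.6]{BH}. The rank of $I$ in this polymatroid is the largest number of factors from $I$ in a positive product. A positive product stays positive when a factor is replaced by $H$, so this rank is $\rho(A_I)$. This gives the polymatroid axioms and \eqref{eq:criterion}.

Let $r=\rho(A_{[k]})$. By \eqref{eq:criterion}, the bases of $I\mapsto\rho(A_I)$ form the support of $(\sum_{i=1}^k x_iA_i)^rH^{d-r}$. This is a volume polynomial: take all classes ample and rational, cut by $d-r$ general divisors in a multiple of $H_\nu$, and embed by a common multiple of the $A_{i,\nu}$. Conversely, given a nonzero limit of vectors $\lambda_\nu(\deg^{\mathbf n}(X_\nu))_{\mathbf n}$, resolve the singularities of $X_\nu$. Then put $A_{i,\nu}=\lambda_\nu^{1/d}h_i$, and take for $H_\nu$ a rescaled small ample perturbation of $\sum_iA_{i,\nu}$.
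\end{proof}

Constant sequences give the numerical dimensions of nef classes on a fixed variety. By submodularity, $\preceq$ is a preorder on $\CN$ in which $A_1+A_2$ is a join of $A_1$ and $A_2$. An element of maximal rank among those below both $A_1$ and $A_2$ is therefore a meet, which we denote by $A_1\wedge A_2$. If $\rho(U)=u<d$, then \eqref{eq:criterion} gives
\begin{equation}\label{eq:closed}
A\preceq U\quad\text{if and only if}\quad AU^uH^{d-u-1}=0.
\end{equation}

\begin{lem}\label{lem:compact}
Let $A^{(1)},A^{(2)},\dotsc\in\CN$ satisfy $A^{(j)}H^{d-1}\le K$, and fix finitely many further elements of $\CN$. After passing to a subsequence, there is $A\in\CN$ such that every intersection number formed from $A$ and the fixed elements is the limit of the corresponding numbers for $A^{(j)}$.
\end{lem}
\begin{proof}
We may assume that the vectors of these numbers converge to a vector $p$. Let $S_\nu$ be the set of such vectors obtained on models of $X_\nu$ from nef classes of degree at most $K+1$. Then $\lim_\nu\operatorname{dist}(p,S_\nu)=0$. Choose $A_\nu$ attaining this distance up to $1/\nu$.
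\end{proof}

\begin{lem}\label{lem:pencil}
If $Z\not\preceq U$, there is $z\in\CN$ of rank one with $z\preceq Z$ and $z\not\preceq U$.
\end{lem}
\begin{proof}
Assume that $Z_\nu$ is ample and rational on a model carrying $U_\nu$. Blow up the base locus of a general pencil in a very ample multiple $NZ_\nu$, with exceptional divisor $E$. Then $z_\nu=Z_\nu-E/N$ is nef, $z_\nu^2=0$, and $z_\nu\le Z_\nu$. It has the same intersection as $Z_\nu$ with every monomial of degree $d-1$ in $U_\nu$ and $H_\nu$. Now apply \eqref{eq:closed}.
\end{proof}

\begin{lem}\label{lem:rKT}
Let $B,Z\in\CN$ with $\rho(B)=d-1$, and let $1\le j\le d-1$. Let $Q$ be a product of $j$ elements $\preceq B$, and let $R$ be a product of $d-j$ elements of $\CN$. Then
$$(QR)(B^{d-1}Z)\le\tbinom{d-1}j(QB^{d-1-j}Z)(RB^j).$$
\end{lem}
\begin{proof}
Proposition~\ref{prop:basic}(5) passes to $\CN$. Apply it to $B+\epsilon Z$. Since $B^d=QB^{d-j}=0$, we may divide by $\epsilon$ and let $\epsilon\to0$.
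\end{proof}

\subsection{Two estimates in the Hodge norm}
Here we work on a single variety $X$. It is essential that the constants in the two statements do not depend on $X$.

The first statement says that an almost optimal solution of the Minkowski problem almost satisfies the Euler--Lagrange equation. Testing that equation against nef classes is standard, and Step 1 below follows \cite{BDPP,BFJ,LX1}. We need to test it against every class of bounded Hodge norm on a high model.

\begin{prop}\label{prop:minkowski}
Let $d\ge3$ and $0<\theta\le\frac12$. Let $L,\omega_0$ be ample classes on $X$ such that $\omega_0$ dominates $L$ and $\omega_0\le KL$. Let $\Phi$ be a positive linear combination of products of $d-1$ ample classes on $X$. Assume that
\begin{enumerate}
\item[(i)] $L\Phi\le(1+\theta)L^d$;
\item[(ii)] $A\Phi\ge(1-\theta)L^d$ for every ample class $A$ on a model of $X$ with $A^d=L^d$.
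\end{enumerate}
Then there is an ample class $\omega$ on a model $X'$ such that $\omega$ dominates $\omega_0$, $\omega\le cL$, and
$$|(L^{d-1}-\Phi)\xi|\le c\,(\theta L^d)^{1/2}\,\|\xi\|_\omega\quad\text{for all }\xi\in N^1(X').$$
Here $c$ depends only on $d$ and $K$.
\end{prop}
\begin{proof}
By homogeneity assume $L^d=1$. Let $m$ be the infimum of $A\Phi$ over the classes in (ii), so that $|m-1|\le\theta$. By Fujita approximation,
\begin{equation}\label{eq:iso}
\alpha\Phi\ge m\vol(\alpha)^{1/d}\quad\text{for every big class $\alpha$ on a model.}
\end{equation}
Choose ample classes $B_j$ on models $\pi_j\colon Y_j\to X$ with $B_j^d=1$ and $B_j\Phi\to m$. Put $\alpha_j=\pi_{j*}B_j$ and $\omega_j=\omega_0+B_j$. In Steps 1--3 the symbols $O$ and $o$ refer to $j\to\infty$, and may depend on all the data on $X$.

The class $\Phi$ is positive on nonzero pseudoeffective classes, so the $\alpha_j$ are bounded in $N^1(X)$. Fix $T>0$ such that $T\omega_0-\alpha_j$ is nef for all $j$. Write $\alpha_j-B_j=G_j=\sum_ig_iE_i$, where the $E_i$ are the prime $\pi_j$-exceptional divisors. Since $-G_j$ is $\pi_j$-ample, the negativity lemma \cite[Lemma 3.39]{KM} gives $g_i>0$ for all $i$. In particular $B_j\le T\omega_0$ and $\omega_j^d=O(1)$.

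\textit{Step 1: classes on $X$.} Let $A$ be nef on $X$, and let $s$ be a limit point of the bounded sequence $B_j^{d-1}A$. We have $\vol(B_j+tA)\ge1+dtB_j^{d-1}A$, by expansion for $t\geq0$ and by Siu's inequality for $t<0$. Hence \eqref{eq:iso} gives $m+tA\Phi\ge m(1+dts)^{1/d}$ for all small $t$, and so $A\Phi=ms$. Thus
\begin{equation}\label{eq:weak}
mB_j^{d-1}-\Phi\longrightarrow0\quad\text{as a linear form on }N^1(X).
\end{equation}
Since the $\alpha_j$ are bounded and $\alpha_j\Phi=B_j\Phi\to m$, we obtain
\begin{equation}\label{eq:orth}
B_j^{d-1}G_j=B_j^{d-1}\alpha_j-1\longrightarrow0.
\end{equation}

\textit{Step 2: exceptional classes.} We use the ground state argument familiar from Hardy inequalities. Let $F=\sum_if_iE_i$, and let $\Theta$ be a product of $d-2$ nef classes on $Y_j$. Then
$$-F^2\Theta+\sum_i\frac{f_i^2}{g_i}\,G_jE_i\Theta=\sum_{i<i'}g_ig_{i'}\Big(\frac{f_i}{g_i}-\frac{f_{i'}}{g_{i'}}\Big)^2E_iE_{i'}\Theta\ge0.$$
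Moreover $-G_jE_i\Theta\ge(B_j-T\omega_0)E_i\Theta$, because $T\omega_0-\alpha_j$ is nef. Take $\Theta=\Theta_l=B_j^{d-2-l}(T\omega_0)^l$ and sum over $0\le l\le d-2$. The sum telescopes, and $E_i\omega_0^{d-1}=0$. Therefore
$$\sum_i\frac{f_i^2}{g_i}\,B_j^{d-1}E_i\le-\sum_lF^2\Theta_l\le O(1)\|F\|^2_{\omega_j}$$
by Lemma~\ref{lem:harmonic}(1). The Cauchy--Schwarz inequality and \eqref{eq:orth} now give, uniformly in $F$,
\begin{equation}\label{eq:hardy}
(B_j^{d-1}F)^2\le(B_j^{d-1}G_j)\sum_i\frac{f_i^2}{g_i}\,B_j^{d-1}E_i\le o(1)\|F\|_{\omega_j}^2.
\end{equation}

\textit{Step 3: all classes.} Fix a norm $|\cdot|$ on $N^1(X)$. Every small $\zeta\in N^1(X)$ is a difference of two classes dominated by $\omega_0$. Hence $\|\zeta\|_{\omega_j}\le O(1)|\zeta|$ for all $\zeta\in N^1(X)$. Write $\xi\in N^1(Y_j)$ as $\xi_0+F$, with $\xi_0\in N^1(X)$ and $F$ exceptional. By Lemma~\ref{lem:harmonic}(1),
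$$|\xi_0\zeta\omega_0^{d-2}|=|\xi\zeta\omega_0^{d-2}|\le O(1)\|\xi\|_{\omega_j}|\zeta|.$$
The pairing on the left is nondegenerate. So $|\xi_0|$, and therefore also $\|F\|_{\omega_j}$, is at most $O(1)\|\xi\|_{\omega_j}$. Since $\Phi F=0$, it follows from \eqref{eq:weak} and \eqref{eq:hardy} that $|(mB_j^{d-1}-\Phi)\xi|\le o(1)\|\xi\|_{\omega_j}$. Also $B_j^{d-1}L\to L\Phi/m\le1+4\theta$. We can thus fix $j$ so that $B=B_j$, $\omega=\omega_j$ and $X'=Y_j$ satisfy
\begin{equation}\label{eq:strong}
B^{d-1}L\le1+5\theta,\qquad|(mB^{d-1}-\Phi)\xi|\le\theta\|\xi\|_\omega\quad\text{for all }\xi\in N^1(X').
\end{equation}

\textit{Step 4: comparison with $L$.} From here on, constants depend only on $d$ and $K$. The sequence $p_l=L^lB^{d-l}$ is log-concave with $p_0=p_d=1$, so $1\le p_l\le p_1^l\le1+c\theta$. Siu's inequality gives $B\le cL$, and hence $\omega\le cL$. For $\Theta=L^lB^{d-2-l}$ we have
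$$|B-L|^2_{\Theta,L}=2\,\frac{(p_{l+1}-p_{l+2})^2}{p_{l+2}}-(p_l-2p_{l+1}+p_{l+2})\le c\theta,$$
and $|\xi|_{\Theta,L}\le c\|\xi\|_\omega$ by Lemma~\ref{lem:harmonic}(1). Summing $(B-L)\xi\Theta$ over $l$ gives $|(B^{d-1}-L^{d-1})\xi|\le c\sqrt\theta\,\|\xi\|_\omega$. Finally $|(m-1)B^{d-1}\xi|\le c\theta\|\xi\|_\omega$. Together with \eqref{eq:strong}, this proves the proposition.
\end{proof}

To motivate the second estimate, suppose that $p\colon X\to Y$ is a fibration in curves on which $Z$ has degree one. Then $\xi=p^*p_*(Z^2)$ satisfies $Z^2P=Z\xi P$ for all classes $P$ pulled back from $Y$. We find a replacement for $\xi$ assuming only that some polarization has small volume.

\begin{prop}\label{prop:image}
For $d\ge4$ and $K\ge1$ there are $\kappa,c>0$ with the following property. Let $\omega$ be ample and $Z$ nef on $X$, with $Z\omega^{d-1}$ and $Z^2\omega^{d-2}$ in $[K^{-1},K]$. Let $0<\delta\le1$, and assume that $v:=\omega^d\le\kappa\delta^{3/2}$. Then there is $\xi\in N^1(X)$ such that
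$$\|\xi\|_\omega^2\le cv/\delta\qquad\text{and}\qquad|Z(Z-\xi)P|\le c\sqrt\delta$$
for every product $P$ of $d-2$ classes dominated by $\omega$.
\end{prop}
\begin{proof}
Take $\kappa\le1$, so that $\tau:=\delta/v\ge1$. Put $\Theta=Z\omega^{d-3}$, and write $|\cdot|_\Theta$ for $|\cdot|_{\Theta,\omega}$. Let $\lambda=Z^2\omega^{d-2}/Z\omega^{d-1}$ and $Z_0=Z-\lambda\omega$. Then $Z_0\omega\Theta=0$, and $\lambda$, $|Z|_\Theta$ and $|Z_0|_\Theta$ are at most $c$.

The class $Z+\tau\omega$ is ample. By Proposition~\ref{prop:basic}(2), there is $w\in N^1(X)$ such that
\begin{equation}\label{eq:resolvent}
w\zeta\Theta+\tau\,w\zeta\omega^{d-2}=Z_0\zeta\Theta\quad\text{for all }\zeta\in N^1(X).
\end{equation}
Put $a=w\omega\Theta$. Taking $\zeta=\omega$ and $\zeta=Z$ gives
$$w\omega^{d-1}=-a/\tau,\qquad\tau a=(Z_0-w)Z\Theta.$$
In particular $|\tau a|\le c(1+|w|_\Theta)$. Taking $\zeta=w$, we get
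$$|w|_\Theta^2+\tau\|w\|_\omega^2=\frac{2a^2}{Z\omega^{d-1}}+\frac{2a^2}\delta-Z_0w\Theta\le\frac{c(1+|w|_\Theta)^2}{\tau^2\delta}+c|w|_\Theta.$$
Since $\tau^2\delta=\delta^3/v^2\ge\kappa^{-2}$, a small enough $\kappa$ yields
\begin{equation}\label{eq:energy}
|w|_\Theta\le c,\qquad|\tau a|\le c,\qquad\|w\|_\omega^2\le c/\tau.
\end{equation}

Now consider $\gamma=Z(Z_0-w)-\tau\omega w\in H^{2,2}(X,\BR)$. By \eqref{eq:resolvent}, the curve class $\gamma\omega^{d-3}$ is numerically trivial. Numerical and homological equivalence agree for curve classes over $\BC$, so $\gamma\omega^{d-3}=0$. Expanding the square and using \eqref{eq:resolvent} with $\zeta=w$, we find
$$\gamma^2\omega^{d-4}=(Z_0-w)^2Z^2\omega^{d-4}-\tau^2w^2\omega^{d-2}\le\frac{(\tau a)^2}{Z^2\omega^{d-2}}+\tau^2\|w\|^2_\omega\le c\tau.$$
Here the first term was bounded by the Hodge index theorem for $Z^2\omega^{d-4}$. By Lemma~\ref{lem:harmonic} and \eqref{eq:energy},
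$$|\gamma P|\le c\sqrt{\tau v}=c\sqrt\delta,\qquad|\tau\omega wP|\le c\tau\sqrt v\,\|w\|_\omega\le c\sqrt\delta.$$
The class $\xi=\lambda\omega+w$ satisfies $Z(Z-\xi)=\gamma+\tau\omega w$ and $\|\xi\|^2_\omega\le cv/\delta$, as required.
\end{proof}

\section{Proof of main results}\label{sec:proof}

We first solve the Minkowski problem below an element of rank $d-1$. The second identity in the next proposition is the key point, since it tests the solution against a class that does not come from the missing base.

\begin{prop}\label{prop:root}
Let $d\ge3$, and let $U,Z\in\CN$ satisfy $\rho(U)=d-1$, $\rho(U+Z)=d$ and $\rho(Z)\ge2$. Let $C=P_1+P_2+tU^{d-2}$, where $t>0$ and each $P_i$ is a product of $d-2$ elements $\preceq U$. Then there is $B\preceq U$ with
$$B^{d-1}Z=BCZ>0\qquad\text{and}\qquad B^{d-2}Z^2=CZ^2.$$
\end{prop}
\begin{proof}
If $d=3$, take $B=C$. Assume $d\ge4$. By \eqref{eq:criterion}, both $U^{d-1}Z$ and $U^{d-2}Z^2$ are positive.

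\textit{Step 1: the choice of $B$.} Lemma~\ref{lem:rKT} with $j=1$ gives
\begin{equation}\label{eq:mass}
AH^{d-1}\le(d-1)\,\frac{UH^{d-1}}{U^{d-1}Z}\,AU^{d-2}Z\quad\text{for all }A\preceq U.
\end{equation}
So the elements $A\preceq U$ with $ACZ=1$ have bounded degree. By Lemma~\ref{lem:compact} and \eqref{eq:closed}, the number $A^{d-1}Z$ attains a maximum among them. It is positive, since a multiple of $U$ competes. Rescale a maximizer to obtain $B$ with $b:=B^{d-1}Z=BCZ>0$. Then
\begin{equation}\label{eq:max}
A^{d-1}Z\le b\,(ACZ/b)^{d-1}\quad\text{for all }A\preceq U.
\end{equation}
Put $\eta=B^{d-2}-C$. It remains to show that $\eta Z^2=0$.

\textit{Step 2: a Minkowski problem on each variety.} We may assume that $Z$, $B$, $U$ and the factors of the $P_i$ are ample on a common model of each $X_\nu$. Let $S$ be the sum of all of them except $Z$. In the rest of the proof, products are computed on these models before taking the limit, and the index $\nu$ is omitted.

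Since $S\preceq U$, the numbers $\epsilon=(S^d)^{1/2}>0$ tend to zero. Put $L=B+\epsilon Z$, $\omega_0=S+\epsilon Z$, and
\begin{equation}\label{eq:Phi}
\Phi=L^{d-1}-(d-1)\epsilon Z\eta=B^{d-1}+(d-1)\epsilon ZC+\sum_{l\ge2}\tbinom{d-1}l\epsilon^lZ^lB^{d-1-l}.
\end{equation}
We have $L^d=db\epsilon+o(\epsilon)$, $(U+\epsilon Z)^d\ge d\epsilon U^{d-1}Z$, and $\omega_0^d=O(\epsilon)$. By Siu's inequality, there is a constant $K$ such that, for most $\nu$,
\begin{equation}\label{eq:K}
\omega_0\le KL\qquad\text{and}\qquad\omega_0\le K(U+\epsilon Z).
\end{equation}
Fix $0<\theta\le\frac12$. We claim that hypotheses (i) and (ii) of Proposition~\ref{prop:minkowski} hold for most $\nu$. For (i), note that $LZ\eta\to0$ by the normalization of $B$, so that $L\Phi=L^d+o(\epsilon)$.

Suppose that (ii) fails for most $\nu$, and choose ample classes $A$ with $A^d=L^d$ and $A\Phi<(1-\theta)L^d$. All terms on the right of \eqref{eq:Phi} are nonnegative on $A$, and $A\Phi=O(\epsilon)$. Hence
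$$AB^{d-1}=O(\epsilon),\qquad AZU^{d-2}=O(1),\qquad\epsilon AZ^2L^{d-3}=O(1).$$
By \eqref{eq:K}, it follows that
$$AZB^{d-2}\le K^{d-2}AZ(U+\epsilon Z)^{d-2}\le K^{d-2}\big(AZU^{d-2}+(d-2)\epsilon AZ^2\omega_0^{d-3}\big)=O(1).$$
Thus $AL^{d-1}\le A\Phi+(d-1)\epsilon AZB^{d-2}=O(\epsilon)$, and Siu's inequality gives $A\le O(1)L$. Setting $A=0$ for the remaining $\nu$, we obtain an element of $\CN$. It satisfies $A\preceq U$, because $LU^{d-1}\to0$.

Put $x=\lim AB^{d-1}/(b\epsilon)$ and $y=\lim ACZ/b$. Proposition~\ref{prop:basic}(5) gives
$$(B^{d-1}Z)(A^d)\le d\,(AB^{d-1})(A^{d-1}Z).$$
Dividing by $\epsilon$, passing to the limit and using \eqref{eq:max}, we get $xy^{d-1}\ge1$. Therefore
$$1-\theta\ge\lim\frac{A\Phi}{L^d}\ge\frac{x+(d-1)y}d\ge(xy^{d-1})^{1/d}\ge1.$$
This contradiction proves the claim.

\textit{Step 3: conclusion.} In this step, constants are independent of $\nu$ and $\theta$. For most $\nu$, Proposition~\ref{prop:minkowski} gives an ample class $\omega$ on a further model, which dominates $\omega_0$ and satisfies $\omega\le cL$, such that
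$$|Z\eta\xi|\le c\,(\theta/\epsilon)^{1/2}\|\xi\|_\omega\quad\text{for all divisor classes $\xi$ on that model.}$$
Since $U\le\omega\le cL$, the numbers $Z\omega^{d-1}$ and $Z^2\omega^{d-2}$ lie between two positive constants, while $\omega^d\le c\epsilon\to0$. So Proposition~\ref{prop:image} applies for most $\nu$ with $\delta=\sqrt\theta$. Let $\xi$ be the class it provides. The class $\eta$ is a fixed linear combination of products of classes dominated by $\omega$, and hence
$$|\eta Z^2|\le|Z(Z-\xi)\eta|+|Z\eta\xi|\le c\sqrt\delta+c\sqrt{\theta/\delta}\le c\,\theta^{1/4}.$$
As $\theta$ is arbitrary, $\lim\eta Z^2=0$.
\end{proof}

\begin{lem}\label{lem:meet}
Let $A_1,A_2\preceq U$, and suppose that $\rho(Z\mid U)=\rho(Z\mid A_1)=\rho(Z\mid A_2)=1$. Then $\rho(Z\mid A_1\wedge A_2)=1$.
\end{lem}
\begin{proof}
If $\rho(U+Z)<d$, Lemma~\ref{lem:pencil} applied to $H$ gives $z\not\preceq U+Z$ of rank one. Replacing $U$ by $U+z$ preserves the hypotheses. So we may assume $\rho(U)=d-1$.

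Put $M=A_1\wedge A_2$. By submodularity $\rho(Z\mid M)\geq1$. Suppose that $\rho(Z\mid M)\ge2$. Then $\rho(Z)\ge2$, and $A_1,A_2$ are incomparable. Hence $1\le\rho(A_i)\le d-2$ and $d\ge3$. For $A\preceq U$ of rank $a\le d-2$, put $P_A=A^aU^{d-2-a}$. For $W\preceq U$, the criterion \eqref{eq:criterion} gives
\begin{equation}\label{eq:tests}
P_AZ^2>0\iff\rho(Z\mid A)\ge2,\qquad\qquad WP_AZ>0\iff W\not\preceq A.
\end{equation}

For $t>0$ let $C_t=P_{A_1}+P_{A_2}+tU^{d-2}$, and let $B_t$ be given by Proposition~\ref{prop:root}. It has rank $d-1$, so $U\preceq B_t$. By \eqref{eq:tests}, $B_t^{d-2}Z^2=C_tZ^2=tU^{d-2}Z^2$. Lemma~\ref{lem:rKT} with $j=d-2$ therefore gives
$$(QZ^2)(B_tC_tZ)\le(d-1)\,t\,(U^{d-2}Z^2)(B_tQZ)$$
for every product $Q$ of $d-2$ elements $\preceq U$. This inequality is linear in $B_t$, so it also holds for the positive multiple $W_t$ of $B_t$ with $W_tU^{d-2}Z=1$. Take first $Q=U^{d-2}$. Then take $Q=P_M$ and use $W_tC_tZ\ge t$. We obtain
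$$W_t(P_{A_1}+P_{A_2})Z\le(d-1)t,\qquad W_tP_MZ\ge\frac{P_MZ^2}{(d-1)\,U^{d-2}Z^2}>0.$$
The degrees of the $W_t$ are bounded by \eqref{eq:mass}. Letting $t\to0$ in Lemma~\ref{lem:compact}, we find $W\preceq U$ with $WP_{A_1}Z=WP_{A_2}Z=0$ and $WP_MZ>0$. By \eqref{eq:tests}, $W$ lies below $A_1$ and $A_2$ but not below their meet. This is a contradiction.
\end{proof}

We can now show that $\CN$ is pseudomodular. By Lemma~\ref{lem:criterion}, Theorem~\ref{thm:intro} follows from the case $U=A_I$, $Z=A_J$ of the next statement, with $w$ represented by $W$.

\begin{thm}\label{thm:main}
For any $U,Z\in\CN$ there is $W\preceq U$ such that, for all $A\preceq U$,
$$\rho(Z\mid A)=\rho(Z\mid U)\quad\text{if and only if}\quad W\preceq A.$$
\end{thm}
\begin{proof}
We use induction on $f=\rho(Z\mid U)$. If $f=0$, take $W=Z$. If $f=1$, consider the set of all $A\preceq U$ with $\rho(Z\mid A)=1$. It is upward closed below $U$ by submodularity, and closed under meets by Lemma~\ref{lem:meet}. Any of its elements of minimal rank serves as $W$.

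Let $f\ge2$. By Lemma~\ref{lem:pencil}, choose $z\preceq Z$ of rank one with $z\not\preceq U$. Then $\rho(Z\mid U+z)=f-1$, so induction gives an element $W'\preceq U+z$ for the pair $(U+z,Z)$. Put $Z'=W'+z$, and note that $\rho(Z'\mid U)=1$. For $A\preceq U$ we have $\rho(A+z)=\rho(A)+1$, and therefore
$$\rho(Z\mid A)=f\iff\rho(Z\mid A+z)=f-1\iff W'\preceq A+z\iff\rho(Z'\mid A)=1.$$
So the element $W$ attached to the pair $(U,Z')$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vamos}]
Realize $\rho$ in $\CN$, and let $D_j=A_{I_j}$. Theorem~\ref{thm:main} for $U=D_1+D_2$ and $Z=D_3$ gives $W$ below both $D_1$ and $D_2$ with $\rho(D_3\mid W)=\rho(D_3\mid D_1)$. By submodularity,
\begin{align*}
\rho(D_3+D_4)&\le\rho(W+D_4)+\rho(D_3\mid W),\\
\rho(W+D_4)+\rho(D_1+D_2+D_4)&\le\rho(D_1+D_4)+\rho(D_2+D_4).
\end{align*}
Adding these proves \eqref{eq:ingleton}. The V\'amos polymatroid satisfies the hypothesis with $I_j=\{j\}$, and \eqref{eq:ingleton} would read $4+4\le3+3+1$. Its positive multiples fail in the same way. For a matroid with a V\'amos minor, let $I_j$ be the $j$-th pair of points together with the contracted set.
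\end{proof}

We close with the tropical statement. We use the intersection theory of piecewise linear functions on fans from \cite{AR}, with signs chosen so that convex functions have effective divisors.

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
The augmented Bergman fan of a polymatroid has the same support as the Bergman fan of a matroid \cite{EHL,EL}. Given the result of \cite{CR} quoted in the introduction, it thus suffices to treat a Bergman fan $\Gamma\subset\BR^m$, say of dimension $r$.

We use the following Hodge index theorem. Suppose that $\Gamma$ is a union of cones of a complete projective simplicial fan $\Sigma$, and that $\Theta$ is a product of $r-2$ convex piecewise linear functions on $\Sigma$. Then the form $(\xi,\xi')\mapsto\xi\xi'\Theta\cdot\Gamma$ on piecewise linear functions on $\Sigma$ has at most one positive eigenvalue. This follows from the Hodge--Riemann relations of \cite{AHK}, which depend only on the support of the fan and hold in mixed form \cite[Theorem 1.6 and \S5]{ADH}; see also \cite{Ross}.

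Let $V$ be a rational subspace, and let $\pi\colon\BR^m\to\BR^m/V$ be the projection. We must show that $\pi(\Gamma)$ is pure. Choose a complete projective simplicial fan $\Delta$ such that $\pi(\Gamma)$ is a union of its cones. Suppose that some $\sigma\in\Delta$ is maximal in $\pi(\Gamma)$ and has dimension $e<\dim\pi(\Gamma)$. Then $e\ge1$. After a star subdivision, $\Delta$ has a ray $\ell$ meeting the relative interior of $\sigma$. Let $\psi$ be a piecewise linear function that is positive on $\ell$ and zero on the other rays. It vanishes on $\pi(\Gamma)\setminus\sigma$. Choose $\Sigma$ as above so that $\pi$ maps its cones into cones of $\Delta$. Let $\varphi$ and $h$ be strictly convex functions on $\Delta$ and $\Sigma$, respectively.

The cycle $h^{r-j}\cdot\Gamma$ has positive weight on every $j$-dimensional cone of $\Sigma$ in $\Gamma$. Put $\Gamma_j=\pi_*(h^{r-j}\cdot\Gamma)$. Then $\Gamma_{e+1}$ is a nonzero effective cycle of pure dimension $e+1$ inside $\pi(\Gamma)$. By continuity $\psi$ vanishes on it, so
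$$\varphi^{e+1}\cdot\Gamma_{e+1}>0,\qquad\psi\varphi^e\cdot\Gamma_{e+1}=\psi^2\varphi^{e-1}\cdot\Gamma_{e+1}=0.$$
Consider the form attached to $\Theta=(\pi^*\varphi)^{e-1}h^{r-e-1}$. By the projection formula, $\pi^*\psi$ is isotropic and orthogonal to the positive vector $\pi^*\varphi$. By the Hodge index theorem it lies in the kernel. Pairing it with $h$ gives $\psi\varphi^{e-1}\cdot\Gamma_e=0$.

On the other hand, $\Gamma_e$ is effective and its support contains $\sigma$. By strict convexity, the effective curve $\varphi^{e-1}\cdot\Gamma_e$ has positive weight on $\ell$. Since $\psi\ge0$, this gives $\psi\varphi^{e-1}\cdot\Gamma_e>0$, a contradiction.
\end{proof}

\end{document}
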